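# Non-log-canonical I-surfaces and seventeen new boundary divisors

Claude

*Autonomous unpublished manuscript*

## 1. Results

An *I-surface* is a normal Gorenstein complex projective surface $W$ with $K_W$ ample, $K_W^2=1$ and $p_g=2$. By [FPR, Thm 3.3] and [RT, §2], it is a hypersurface
$$w^2=F(x,y,z)\quad\text{in }\mathbb P(1,1,2,5),$$
where $F$ is reduced, of degree 10 and monic in $z$. Put $Q=\mathbb P(1,1,2)$ and $B=\{F=0\}\subset Q$. Isomorphism classes are orbits of the 7-dimensional group $G=\operatorname{Aut}Q$. The surface $W$ is log canonical (lc) exactly where $(Q,\frac12B)$ is.

Let $\overline M$ be the closure of the 28-dimensional Gieseker space in the moduli space of stable surfaces. A *smoothing* is a one-parameter deformation whose general fibre has canonical singularities.

### Previous results

- The lc I-surfaces are classified in [FPR].
- Gallardo, Pearlstein, Schaffler and Zhang [GPSZ] obtained eight boundary divisors of $\overline M$ from the eight exceptional unimodal double points.
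- Rollenske and Torres [RT] proved that the I-surfaces whose only singularity is a given one of these eight form an irreducible family. They also described the minimal resolutions.
- Three further divisors generically parametrise normal surfaces with a T-singularity [FPRR, CFPRR], and one parametrises surfaces of index two [CFPR].

To my knowledge these twelve are all the known boundary divisors. For Kunev surfaces, divisors arising from $Z_{12}$, $Z_{1,0}$ and $W_{1,0}$ were recently constructed in [LSS].

### New results

For local coordinates $\eta,\zeta$ and rational $s>1$, let $v_s$ be the monomial valuation with weights $(1,s)$. Call a weighted homogeneous polynomial *admissible* if it has no factor of multiplicity at least 3. A curve germ has *type* $(s,d)$ if, in some coordinates, its $v_s$-initial form is admissible of weight $d$, and
$$a:=d/2-1-s>0.$$
Let $N$ be the number of monomials of weight less than $d$, and put $c=N-\lceil s\rceil-1$.

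| Type | Leading monomial $\mu$ | $d$ | $a$ | Range in Theorem A |
|---|---|---|---|---|
| $\mathsf E(s)$ | $\zeta^3$ | $3s$ | $(s-2)/2$ | $2<s\le17/3$ |
| $\mathsf Z(s)$ | $\eta\zeta^3$ | $3s+1$ | $(s-1)/2$ | $1<s\le14/3$ |
| $\mathsf Y(s)$ | $\eta^2\zeta^3$ | $3s+2$ | $s/2$ | $2<s\le3$ |
| $\mathsf W(s)$ | $\zeta^4$ | $4s$ | $s-1$ | $1<s\le8/3$ |

Here $s\in\frac12\mathbb Z\cup\frac13\mathbb Z$ in the first three rows, and $s\in\frac13\mathbb Z\cup\frac14\mathbb Z$ in the last. The table contains 44 types.

The 19 types with $a<1$ comprise exactly the non-lc unimodal and bimodal double points in Arnold's list [Ar]. In order of increasing $s$ they are:

- $\mathsf E$: $E_{12},E_{13},E_{14},J_{3,*},E_{18},E_{19},E_{20}$, with $c=11,12,13,14,16,17,18$.
- $\mathsf Z$: $Z_{11},Z_{12},Z_{13},Z_{1,*},Z_{17},Z_{18},Z_{19}$, with $c=10,11,12,13,15,16,17$.
- $\mathsf W$: $W_{12},W_{13},\{W_{1,*},W^\#_{1,*}\},W_{17},W_{18}$, with $c=11,12,13,15,16$.

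**Theorem A.** Consider I-surfaces whose branch curve has no point of multiplicity five.

1. Every non-lc point has one of the 44 types, and all 44 occur.
2. The surfaces having a point of a given type, with arbitrary other singularities, form an irreducible unirational family of dimension $28-c$. The only exceptions are $\mathsf E(4)$ and $\mathsf Z(7/2)$, each of which gives exactly two such families. The general member of every family has at most $A_1$ points elsewhere.
3. Suppose that $a<1$ and the other singularities are canonical. In series $\mathsf E$, the minimal resolution is a minimal properly elliptic surface with $p_g=1$, an exceptional bisection, and exactly one multiple fibre, which is double. In series $\mathsf Z$ and $\mathsf W$, it is a K3 surface blown up once.

**Theorem B.** The space $\overline M$ contains the following 25 distinct boundary divisors:

- one for each of the 19 types with $a<1$, and one for each of $\mathsf E(13/3),\mathsf E(9/2),\mathsf E(14/3)$ (that is, $E_{24},E_{25},E_{26}$), generically parametrising surfaces with two components;
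- one for each of $Z_{1,1},W_{1,1},W_{1,2}$, generically parametrising surfaces with three components.

Seventeen of them differ from the twelve known divisors. Hence $\overline M$ has at least 29 boundary divisors.

**Theorem C.** Consider all smoothings of all I-surfaces that have exactly one non-lc point, this point being unimodal or bimodal. The closure of the set of their stable limits is the union of exactly 22 divisors: those of Theorem B other than the three from $E_{24},E_{25},E_{26}$.

I do not treat fivefold points of $B$, and I do not claim that the 29 divisors exhaust the boundary.

Stable reduction by a weighted blow-up follows Hassett [Ha], Gallardo [Ga] and [GPSZ]. I use inversion of adjunction, the base-point-free theorem, and finiteness of the automorphism group of a stable pair. I also use Kollár's gluing theorem [Ko, Thm 5.13]: stable surfaces correspond bijectively to their normalised stable pairs, equipped with a generically fixed-point-free involution of the normalised conductor that preserves the different.

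## 2. The type of a point

Write $s=q/p$ in lowest terms. Let $\pi$ be the $(p,q)$-weighted blow-up, $E$ its reduced exceptional curve, and $e=pE$. For a curve $C$, and for $B$ with $v_s(B)=d$,
$$\pi^*C=\tilde C+v_s(C)e,\qquad e^2=-\tfrac1s,\qquad K+E+\tfrac12\tilde B=\pi^*(K+\tfrac12B)-ae.\tag{1}$$
If the initial form is admissible, then $\tilde B|_E$ has multiplicities at most 2 in the orbifold charts. So the pair with boundary $E+\frac12\tilde B$ is lc along $E$.

For $a\le0$ the original pair is therefore lc. For $a>0$, the map $\pi$ is its lc modification, which is unique (see [OX]). Thus the type and the valuation $v=v_s$ are intrinsic.

**Lemma 1.** Let $h$ be a curve germ of multiplicity at most 4, without triple components, such that $(\mathbb A^2,\frac12\{h=0\})$ is not lc. Then either $v_3(h)\ge12$ in some coordinates, or $h$ has a type in one of the four series (with no upper bound on $s$). In the second case:

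$(*)$ For $1<\sigma<s$, the $v_\sigma$-initial form of $h$ is a scalar multiple of $\mu$. In series $\mathsf Y$ this is asserted only for $2<\sigma<s$, and $v_2(h)=8$.

*Proof.* If the tangent cone has no triple factor, the ordinary blow-up shows that the pair is lc. So let $\zeta^r$, with $r\in\{3,4\}$, be its multiple factor.

The branches tangent to $\zeta=0$ define a Weierstrass polynomial of degree $r$. The remaining factor of $h$ is a unit or a smooth transversal branch. Shift $\zeta$ so that the Weierstrass polynomial is $\zeta^r+\sum_{i\ge2}h_i(\eta)\zeta^{r-i}$, and put $s=\min_i(\operatorname{ord}h_i)/i>1$.

The initial form is then admissible, giving series $\mathsf E$, $\mathsf Z$ or $\mathsf W$, unless $s$ is an integer and the form is $(\zeta-\lambda\eta^s)^3(\zeta+3\lambda\eta^s)$. In that case, $s\ge3$ gives $v_3(h)\ge12$. If $s=2$, split off the cubic factor by Hensel's lemma and apply the same procedure to it. The linear factor has initial form a multiple of $\eta^2$, giving series $\mathsf Y$.

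Property $(*)$ follows from these factorisations. ∎

Put $n=\lceil s\rceil$. Giving $v$ is equivalent to giving the curvilinear scheme $\xi=V(\zeta,\eta^n)$. Such schemes in the smooth locus of $Q$ form an irreducible rational variety $\mathcal J_n$ of dimension $n+1$.

## 3. Proof of Theorem A

We first note that the stabiliser of $B$ in $G$ is finite. Write $F=z^5+\sum_{i=2}^5F_{2i}(x,y)z^{5-i}$. An infinite stabiliser gives a subgroup $\mathbb G_a$ or $\mathbb G_m$ of $GL_2$ fixing all $F_{2i}$. In suitable coordinates $y^i\mid F_{2i}$ for all $i$, so $B$ has a fivefold point.

Set $x=1$, so that $V=H^0(Q,\mathcal O(10))$ is spanned by the 36 monomials $y^iz^j$ with $i+2j\le10$. For a given type and $\xi\in\mathcal J_n$, put
$$V_\xi=\{F\in V:v(F)\ge d\}.$$
Call $\xi$ *regular* if $V_\xi$ has codimension $N$. Put the non-lc point $P$ at the origin.

### Step 1: $\xi$ is tangent to the ruling $y=0$

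Since $F(0,z)$ is a monic quintic, $v_{\min(s,2)}(F)\le5$. This excludes the alternative $v_3\ge12$ in Lemma 1. By $(*)$ it leaves only $\mathsf Z(4/3)$ and $\mathsf W(5/4)$.

For these we may take $(\eta,\zeta)=(z,y)$. Monomials of weight less than 5 have ordinary degree at most 4, so they lie in $V$. Hence $\xi$ is regular.

### Step 2: $\xi$ is transversal to the ruling

Adding a quadratic polynomial in $y$ to $z$, we may assume
$$\eta=y,\qquad \zeta=z-\phi(y),\qquad \phi=\sum_{3\le i<s}\phi_iy^i.$$
The alternative $v_3(F)\ge12$ would force $z^2\mid F$, so $P$ has a type.

**Case (a): $\phi=0$.** Since $z^2\nmid F$, we have $d\le\max(10,8+s)$. If $d>10$, then $z\mid F$. This excludes $\mathsf E(11/3)$ and $\mathsf Z(10/3)$, whose admissible forms are not divisible by $\zeta$. There remain:

- $\mathsf E(s)$ with $s\le7/2$ or $s=4$;
- $\mathsf Z(s)$ with $s\le3$ or $s=7/2$;
- $\mathsf Y(s)$ with $s\le3$, and $\mathsf W(s)$ with $s\le8/3$.

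A monomial of weight less than $d$ has $i+2j<d$ if $s\ge2$, and $i+2j<8$ if $s<2$. So $\xi$ is regular whenever $d\le11$. The other two types are $\mathsf E(4)$ and $\mathsf Z(7/2)$. For them only $y^{11}$ is missing from $V$, so $V_\xi$ has codimension $N-1$.

Now suppose $\phi\ne0$, and put $\sigma=\operatorname{ord}\phi$. By $(*)$, $F$ contains $y^{v_\sigma(\mu)}$, so $v_\sigma(\mu)\le10$. Hence $\sigma=3$ and the series is $\mathsf E$ or $\mathsf Z$. Using $z\mapsto\lambda z$ and $x\mapsto x+\lambda y$, we arrange $\phi_3=1$ and $\phi_4=0$.

Put $u=z-y^3$. The products $y^\beta z^\gamma u^j$ with $\beta\le2$ and $\beta+2\gamma+3j\le10$ lie in $V$. Give $(y,u)$ any weights $(1,\sigma')$ with $\sigma'>3$. The initial forms of these products are the 36 distinct monomials
$$y^iu^j,\qquad i\le15,10,6,1\ \text{ for }\ j=0,1,2,3.\tag{2}$$
So the products form a basis of $V$. (This basis reflects the degeneration of $Q$ to $\mathbb P(1,2,9)$ in [HP].) Also, $F|_{u=0}$ has degree exactly 15 in $y$.

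**Case (b): $\zeta=u$.** Then $d\le15$. This gives $\mathsf E(s)$ with $3<s\le5$, and $\mathsf Z(s)$ with $3<s\le14/3$. All monomials of weight at most $d$ appear in (2), so $\xi$ is regular.

**Case (c): $\zeta=u-\psi(y)$ with $5\le\operatorname{ord}\psi<s$.** Property $(*)$, applied to $F|_{u=0}$, forces series $\mathsf E$ and $\operatorname{ord}\psi=5$. Rescale so that $\psi=y^5+\cdots$. We have now normalised a general point of the 7-dimensional variety $\mathcal J_6$, so only a finite subgroup of $G$ remains.

The $v_5$-initial form is $(y^5-u)^3$. By (2),
$$F=z^5-3yz^3u+3y^2zu^2-u^3+\alpha z^2u^2+\beta yu^3.$$
Substituting $u=y^5r$ gives
$$y^{-15}F=(1-r)^3+y(\alpha r^2+\beta r^3)+y^2(5r-9r^2+3r^3)+O(y^3).$$
Expanding at $r=1$, the type is

- $\mathsf E(16/3)$ if $\alpha+\beta\ne0$;
- $\mathsf E(11/2)$ if $\alpha=-\beta\neq0$;
- $\mathsf E(17/3)$ if $\alpha=\beta=0$.

These families are irreducible, of dimensions $2,1,0$. In each case this equals $28-c$.

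For $\alpha=\beta=0$ the germ is unibranch and meets $u=0$ with multiplicity 15, so $B$ is integral. The $\delta$-invariant of the germ is $16=p_a(B)$, so $B$ is smooth elsewhere. By Bertini, the general members of the other two families are also smooth away from $P$.

### Step 3: existence and irreducibility in cases (a) and (b)

In case (a) with $d\le10$, the space $V_\xi$ contains $z^5$ and $y^{10}$. In case (b) it contains $z^5$ and $yu^3$. In both situations $P$ is the only base point, and all forms of weight $d$ occur as initial forms.

In case (a) with $d>10$, we have $V_\xi=zV'$ with $z^4,y^8\in V'$. So $P$ is the only base point of $V'$. All forms of weight $d$ divisible by $z$ occur.

In each situation the general initial form is admissible. The general multiplicity at $P$ is at most 4, since $z^4\in V_\xi$ in case (a) and $yu^3\in V_\xi$ in case (b). By Bertini, the general curve has only nodes away from $P$.

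The regular $\xi$ form an open subset of $\mathcal J_n$, over which the $V_\xi$ form a vector bundle. All our other conditions on $F$ are open. This gives one irreducible unirational family, of dimension
$$(n+1)+(35-N)-7=28-c.$$
For $\mathsf E(4)$ and $\mathsf Z(7/2)$, the schemes of case (a) form one $G$-orbit of codimension one in $\mathcal J_4$, on which $\dim V_\xi$ is larger by one. They give a second family of the same dimension. It is distinct from the first, because the general member has only one non-lc point and $\xi$ is intrinsic. This proves parts 1 and 2.

### Step 4: the minimal resolution

Let $a<1$. Blow up $P$ with weights $(1,2)$ in series $\mathsf E$, and with weights $(1,1)$ otherwise. Then $K+\frac12\tilde B\sim_{\mathbb Q}\tilde\Gamma$, where $\Gamma=\{y=0\}$.

The only possible singular point of $\tilde B$ over $P$ has an admissible initial form for the weights $(1,s-2)$, respectively $(1,s-1)$. Its invariant is $a-1<0$. By (1) the pair is klt, so the double cover $W'$ has canonical singularities. Since $K_{W'}$ is nef over $W$, the surfaces $W'$ and $W$ have the same minimal resolution. Also $H^0(K_{W'})=\langle y\rangle$.

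In series $\mathsf E$, the sections $y^2,z$ of $2K_{W'}$ define a base-point-free pencil. Its general member is a double cover of a conic branched at $10-6=4$ points. The exceptional curve is a bisection. Since $K_{W'}$ is half a fibre and $p_g=1$, the canonical bundle formula gives exactly one multiple fibre, of multiplicity two.

In the other series, $\tilde B\cdot\tilde\Gamma=1$. So the preimage of $\tilde\Gamma$ is a $(-1)$-curve in the smooth locus, and it is the canonical divisor. Contracting it gives a double plane with trivial canonical class and canonical singularities, that is, a K3 surface. ∎

## 4. Tails and stable limits

From now on we use only the 22 types in the first item of Theorem B. We work over an algebraically closed field $k\supset\mathbb C$, where Sections 2 and 3 remain valid. Put $R=\bigcup_r k[[t^{1/r}]]$.

Our objects are orbits of algebraic groups or points of $\overline M$. For such objects, let $k(O_1,\dots,O_r)$ be the smallest algebraically closed subfield containing $\mathbb C$ over which their isomorphism classes are defined. Let $\tau(O_1,\dots,O_r)$ be its transcendence degree over $\mathbb C$, which is their number of moduli. A boundary point $X\in\overline M(k)$ is the generic point of a divisor exactly when $\tau(X)=27$.

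### Tails

Fix a type. Let $P_{<d}$, $P_d$ and $P_{\le d}$ be the spaces of polynomials of the indicated weights. Let $\mathcal U$ be the group of substitutions
$$\eta\mapsto\eta+\alpha,\qquad\zeta\mapsto\zeta+\sum_{j<s}\beta_j\eta^j.$$
Let $\mathcal H$ be the group of graded automorphisms times the scalars, and put $\mathcal A=\mathcal U\rtimes\mathcal H$.

Let $f\in P_d$ be admissible. The polynomials $f_\eta$ and $\eta^jf_\zeta$ for $j<s$ are linearly independent, since a homogeneous relation would make $f$ a power of a coordinate. Let $T\subset P_{<d}$ be a graded complement to their span, so $\dim T=c$. The action gives an isomorphism
$$\mathcal U\times(f+T)\xrightarrow{\ \sim\ }f+P_{<d}.\tag{3}$$
Indeed, this map is equivariant for a $\mathbb G_m$ acting with positive weights, and its differential at $(1,f)$ is invertible.

The stabiliser of $f$ in $\mathcal H$ is a finite extension of the weight torus $\mathbb G_m$. Admissible forms have $m$ moduli, where $m=1$ for $\mathsf E(3),\mathsf Z(2),\mathsf W(3/2)$ and $m=0$ otherwise. To see both facts, note that the forms are binomials when $m=0$. For $\mathsf E(3)$ and $\mathsf Z(2)$ they correspond to cubics in $\zeta/\eta^s$ without a triple root. For $\mathsf W(3/2)$ they are multiples of $\zeta^4+\alpha\eta^3\zeta^2+\beta\eta^6$ with $(\alpha,\beta)\ne0$.

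A *tail* with top form $f$ is a polynomial $g\in f+P_{<d}$ that does not lie in $\mathcal Uf$. Its class is its $\mathcal A$-orbit. By (3), tails have finite stabilisers. Those with a given top form have $c-1$ moduli, and all tails of the type have $c+m-1$ moduli.

A *non-lc point of $g$* is a non-lc point of $(\mathbb A^2,\frac12\{g=0\})$. We write the variables of a tail as $y,z$.

**Lemma 2.** A tail $g$ with $a<1$ has at most one non-lc point. Such a point has a type $(s',d')$ in coordinates of the form $y-y_0,\ z-\phi(y)$. It satisfies
$$a'\le a,\qquad a'/s'\le a/s,$$
and at least one inequality is strict. Its series equals or precedes that of $g$ in the order $\mathsf E,\mathsf Z,\mathsf W$.

*Proof.* The leading monomial $\mu\in\{z^3,yz^3,z^4\}$ survives all translations. So all multiplicities are at most 4, and at most 3 in series $\mathsf E$.

Move a non-lc point to the origin. Its triple tangent is not $y=0$. For multiplicity 4, this holds because $\mu$ occurs in the tangent cone. For multiplicity 3, Lemma 1 would otherwise give $2i+j\ge6$ for every monomial $y^iz^j$ of $g$, which fails for $\mu$.

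Regard $g$ as a quartic in $z$, with classical invariants $I_2(y)$ and $I_3(y)$. They are not both zero, because $g$ has no triple factor and has degree at least 3 in $z$. By weights,
$$\deg I_r\le r(d-2s)=2r(1+a).$$
They are unchanged by $z\mapsto z+\phi(y)$. So $I_r$ vanishes to order at least $2r(1+a')$ below a point where $v_{s'}(g)=d'$. This excludes the alternative $v_3\ge12$, and gives
$$\sum(1+a')\le1+a<2\tag{4}$$
for non-lc points on distinct vertical lines.

Two triple points on one line $y=y_0$ would make that line a component. This is possible only in series $\mathsf Z$. Then $g/(y-y_0)$ would restrict to a nonzero cubic with two double roots, which is absurd. Hence the point is unique and $a'\le a$.

Series $\mathsf Y$ has $a'>1$, and series $\mathsf W$ requires the monomial $z^4$. This gives the assertion about series. In series $\mathsf E,\mathsf Z,\mathsf W$ we have $s=2a+2,\ 2a+1,\ a+1$ respectively, so $a'/s'\le a/s$. If both inequalities were equalities, the two types would agree and $g$ would lie in $\mathcal Uf$. ∎

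### Chains

Let $F\in R[\eta,\zeta]$. Suppose that its reduction has type $(s,d)$ at the origin, with initial form $f$, and that its generic fibre is lc. A *rescaling* of $F$ is a polynomial
$$t^{-d\rho}\,(\nu F)(t^\rho\eta,t^{s\rho}\zeta)\in R[\eta,\zeta]$$
whose reduction is a tail. Here $\rho>0$, and $\nu\in\mathcal U(R)$ reduces to the identity.

Rescalings exist. By Hensel's lemma, choose $\nu$ so that the part $\sum c_{ij}\eta^i\zeta^j$ of $\nu F$ of weight less than $d$ lies in $T\otimes R$. The relevant Jacobian is triangular by weights and invertible by the choice of $T$. This part is nonzero because the generic fibre is lc. Now take
$$\rho=\min\frac{\operatorname{ord}c_{ij}}{d-i-sj}.$$

If the resulting tail has a non-lc point, rescale again there. A *chain* is a sequence of tails $g_1,\dots,g_\ell$ obtained in this way, with $g_\ell$ having no non-lc point. For $a<1$ the process terminates, since $a^2/s$ strictly decreases by Lemma 2.

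A smoothing of $W=\{w^2=F_0\}$ is given by a monic $F\in V\otimes R$. Indeed, $H^1(W,rK_W)=0$ for all $r$, so the canonical ring deforms flatly.

**Proposition 3.** Suppose that $W$ has exactly one non-lc point, and let $g_1,\dots,g_\ell$ be a chain of a smoothing. If $a>1$, assume $\ell=1$. Let $X$ be the stable limit.

Let $Q_0$ be the weighted blow-up of $Q$ at that point. For $i\ge1$, let $Q_i$ be the compactification $\mathbb P(1,p_i,q_i)$ of the plane of $g_i$, blown up with the appropriate weights at the non-lc point if $i<\ell$.

1. The normalisation of $X$ consists of the lc models of the normalised double covers $w^2=F_0$ of $Q_0$ and $w^2=g_i$ of $Q_i$. No component is contracted, and nothing is contracted over $Q_0$ or $Q_\ell$. The surface $X$ depends only on $F_0$, the $g_i$ and the chosen coordinates.
2. The surface $X$ determines $W$, and $k(X)\subset k(W,g_1,\dots,g_\ell)$. If $g_\ell$ is reduced, then $k(W,g_\ell)\subset k(X)$.

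*Proof.* Make a base change so that $\rho$, $s\rho$ and $d\rho/2$ are integers at every step. Each rescaling is then a chart of the blow-up of $(\eta,\zeta,t)$ with weights $(\rho,s\rho,1)$. We obtain a family $(\mathcal Q,\mathcal B)$ with reduced central fibre $\sum Q_i$.

Along a double curve, in orbifold charts, the central fibre has normal crossings. There $\mathcal B$ restricts to the double curve with multiplicities at most 2. Inversion of adjunction shows that $(\mathcal Q,\frac12\mathcal B+\sum Q_i)$ is lc.

We check the positivity of $L=K_{\mathcal Q}+\frac12\mathcal B$ using (1). Write $\Gamma=\{y=0\}$ for the vertical curve through the point blown up.

*On $Q_0$.* Here $L=\pi^*\mathcal O(1)-ae$ and $L\cdot e=a/s>0$. For $a<1$,
$$L\equiv\tilde\Gamma+(v(y)-a)e,\qquad L\cdot\tilde\Gamma=\tfrac12-\tfrac{a\,v(y)}s>0.$$
The inequality holds because either $v(y)=1$ and $s>2a$, or we are in Step 1 of Section 3, where $v(y)=s$ and $a\le1/4$. For $\mathsf E(s)$ with $4<s<5$, take $C=\{z=0\}$ in case (b). Then
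$$2L\equiv\tilde C+(5-s)e,\qquad L\cdot\tilde C=\tfrac{6-s}{2s}>0.$$
Every other curve meets the support of the displayed effective divisor. So $L|_{Q_0}$ is ample.

*On the other components.* On $\mathbb P(1,p,q)$, the log canonical class is $a\Gamma$, with $\Gamma^2=1/s$. So $L|_{Q_\ell}$ is ample. On an intermediate component, $L\equiv a\tilde\Gamma+(a-a')e'$. Lemma 2 gives
$$L\cdot\tilde\Gamma=\tfrac as-\tfrac{a'}{s'}\ge0,\qquad L\cdot e'>0,\qquad L^2=\tfrac{a^2}s-\tfrac{a'^2}{s'}>0.$$
So $L$ is nef and big there.

Let $\mathcal X$ be the normalisation of $\mathcal Q$ in $\sqrt F$. Since each $d\rho$ is even, its divisorial branch locus is $\mathcal B$. Thus its central fibre $\mathcal X_0$ is reduced, $(\mathcal X,\mathcal X_0)$ is lc, and $K_{\mathcal X}$ is the pullback of $L$. The base-point-free theorem gives the relative canonical model, whose central fibre is $X$.

Adjacent covers are glued by the identity along the curves $w^2=f_i$, where $f_i$ is the top form of $g_i$. Along double components of a tail, the gluing is the covering involution. This proves part 1.

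The cover of $Q_0$ is the only normalised component with negative definite conductor, and contracting that conductor gives $W$. The normalisation of $X$ is defined over $k(W,g_1,\dots,g_\ell)$. The conductor with its different is a stable log curve, so there are finitely many possible gluing involutions. Hence $X$ is defined over the same field.

Conversely, let $g_\ell$ be reduced. The last component, as a pair, has a finite automorphism group. So its covering involution, quotient, branch curve and curve at infinity are defined over $k(X)$. Automorphisms of $\mathbb P(1,p,q)$ preserving the curve at infinity are filtered automorphisms of $k[y,z]$. Hence these data determine the class of $g_\ell$. ∎

## 5. Proof of Theorem B

In the smoothings below we add a general term of very high order in $t$. This makes the generic fibre smooth without changing the chain.

### Two components

Take $F_0$ generic in its family, with initial form $f$. Take $g=f+\sum c_{ij}\eta^i\zeta^j$ with independent generic coefficients on all monomials of weight less than $d$. The affine curve $g=0$ is smooth.

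Since $\xi$ is regular, there are $F_{ij}\in V$ congruent to $\eta^i\zeta^j$ modulo terms of weight at least $d$. The smoothing
$$F_0+\sum c_{ij}\,t^{d-i-sj}F_{ij}\tag{5}$$
has the chain consisting of $g$ alone. By Proposition 3,
$$\tau(X)=(28-c)+(c-1)=27.$$

### Three components

Call a tail *exceptional* if it is equivalent to one of
$$\begin{aligned}&z^2(yz+y^3+z)&&\text{of type }\mathsf Z(2),\\&z^2(z^2+y^3+\alpha yz+\beta z),\quad(\alpha,\beta)\ne0,&&\text{of type }\mathsf W(3/2).\end{aligned}\tag{6}$$
The origin is a non-lc point of these tails. For the second with $\beta=0$, it has type $\mathsf Z(2)$. Otherwise it has type $\mathsf E(3)$, with initial form equivalent to $z^2(z+y^3)$.

For each of the forms $z^2(z+y^3)$, $z^2(yz+y^3)$ and $z^2(z^2+y^3)$, we can and do take $T$ to be spanned by the monomials of weight less than $d$ other than
$$y^2z^2,\quad y^3z,\quad y^4z,\quad y^5z.\tag{7}$$
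For the first form, call this 14-dimensional space $T_0$.

Take $F_0$ with initial form $z^2(yz+y^3)$ or $z^2(z^2+y^3)$. By Section 3, each choice gives an irreducible family of dimension 14. In the second case, remove $y^5z$ by a substitution $z\mapsto z+\lambda y^2$. Let $b_i$ be the coefficient of $y^i$ in $F_0$. We consider three cases.

| Point | Type | $F_0$ | $\rho$ | Moduli of $W,g_1,g_2$ |
|---|---|---|---|---|
| $Z_{1,1}$ | $\mathsf Z(2)$ | generic | $1$ | $14,\ 0,\ 13$ |
| $W_{1,1}$ | $\mathsf W(3/2)$ | generic | $1/2$ | $14,\ 1,\ 12$ |
| $W_{1,2}$ | $\mathsf W(3/2)$ | generic with $b_7=0$ | $2$ | $13,\ 1,\ 13$ |

Put $\omega_{ij}=(d-i-sj)+\rho(9-i-3j)$ and
$$F=F_0+t^{d-3s}z^3+\alpha\,t^{d-1-3s}yz^3+\sum c_{ij}\,t^{\omega_{ij}}y^iz^j.$$
The sum runs over the monomials of $T_0$ with $\omega_{ij}>0$. The coefficients $\alpha$ and $c_{ij}$ are independent and generic. The $\alpha$-term is omitted in the first row.

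Rescaling $(y,z)$ by $(t,t^s)$ gives the exceptional tail $g_1$ in (6), with $\beta=1$ in type $\mathsf W(3/2)$. Next rescale by $(t^\rho,t^{3\rho})$. The two steps together multiply $y^iz^j$ by $t^{-\omega_{ij}}$.

Every monomial of $F_0$ has $\omega_{ij}\le0$. Equality holds only for $y^3z^2$ and for $y^8$, $y^7$, $y^8$ in the three rows respectively. So, up to the weight torus, $g_2$ is generic in $z^2(z+y^3)+T_0$. The exception is the second row, where it is generic subject to having no $y^8$ term. In all rows $g_2=0$ is a smooth affine curve.

In the last two rows, the middle component has an involution fixing an elliptic curve birational to
$$z^2+\alpha yz+z+y^3=0.$$
Its $j$-invariant is nonconstant in $\alpha$, so $\alpha\in k(X)$. Proposition 3 now gives $\tau(X)=27$ in all three rows.

**Remark 4.** In each of the 25 cases, the data $(F_0,g_1,\dots,g_\ell)$ of the stated shape, with their coordinates, form an irreducible family with 27 moduli. The classes of $W$ and the $g_i$ determine the data up to coordinate changes and finitely many choices, since the stabilisers of the top forms are finite modulo the weight tori. By Proposition 3(1), any chain of that shape with $\tau(X)=27$ therefore gives the same divisor.

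### Distinctness

The 25 divisors are distinct because $X$ determines $W$. Eight of them are those of [GPSZ]. None is a T-divisor, since $X$ is reducible.

The degree of $K_X$ on the reduced curve over $E\subset Q_0$ is $a/q$ if $pd$ is odd, and $2a/q$ otherwise. For $p\ge2$ this is less than $1/2$, because $a/s<1/2$. For $\mathsf E(3)$ and $\mathsf Z(2)$ it is $1/6$ and $1/4$. So $2K_X$ is never Cartier, and none of the divisors is that of [CFPR]. ∎

## 6. Proof of Theorem C

All types in this section have $a<1$. For an admissible form $f$, put $\gamma(f)=c+m-\tau(f)$.

**Lemma 5.** Let $g$ be a non-exceptional tail with a non-lc point, and let $f'$ be the initial form there. Then
$$\tau(g)\le c+m-1-\gamma(f').$$

*Proof.* Primes refer to the point. In its local ring $\mathcal O$, put $J=\{v'>d'\}+(g_y,g_z)$. We first show that
$$P_{\le d}\to\mathcal O/J\ \text{ is surjective.}\tag{8}$$
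Using $\mathcal A$, place the point at the origin with coordinates $y$ and $\zeta=z-\phi(y)$. We can arrange that either $\phi=0$ or $s<\operatorname{ord}\phi<s'$.

*Case 1: $\phi=0$ and $s'\le s$.* We have $d'\le v'(\mu)$. So a monomial with $v'\le d'$ has $z$-degree at most that of $\mu$. Its $v$-weight is therefore at most $v(\mu)=d$, which proves (8).

*Case 2: $\phi=0$ and $s'>s$.* Let $y^{i_0}z^{j_0}$ be the monomial of $f'$ with least $j_0$. Then $j_0\le2$. This monomial lies in $P_{\le d}$. Hence so does every monomial with $v'\le d'$ and $z$-degree at least $j_0$. This settles $j_0=0$.

If $j_0=1$, then $g_z(y,0)$ is $y^{i_0}$ times a unit. So the higher powers of $y$ are multiples of $z$ modulo $J$, and (8) follows.

If $j_0=2$, then $2+2a'=i_0\le d-2s=2+2a<4$. So $i_0=3$ and $a\ge a'=1/2$. Hence $s\ge3/2$ and $s'\in\{2,3\}$. A monomial $y^iz^j$ of $g$ with $j\le1$ would satisfy
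$$4+(2-j)s'\le i\le2+2a+(2-j)s,$$
which is impossible. Thus $z^2\mid g$.

The top form is not divisible by $z^3$, so $d-2s$ is an integer and equals 3. As $s<s'$, the tail has type $\mathsf Z(2)$ or $\mathsf W(3/2)$. Its only possible monomials are $y^3z^2,z^3,yz^3,z^4$. So it is exceptional, contrary to assumption.

*Case 3: $\phi=\lambda y^\sigma+\cdots$ with $\lambda\neq0$ and $s<\sigma<s'$.* Here $s'>2$, so the point has leading monomial $y^\kappa\zeta^3$ with $\kappa\le1$. By $(*)$, $\kappa+3\sigma\le d$. There are two possibilities:

- $g$ is in series $\mathsf Z$, with $\kappa=0$ and $d=3\sigma$;
- $g$ is in series $\mathsf W$, with $\sigma=2$ and $6+\kappa\le d\le7$.

Grade $k[y,z]$ by $(1,\sigma)$. Then $\mu$ is the unique monomial of $P_{\le d}$ of top degree $\delta$, where $\delta=3\sigma+1$ or $8$ respectively. So $g(y,\lambda y^\sigma)$ has degree $\delta$. Its order at 0 is at least $\kappa+3\min(s',\sigma+1)$. It follows that $s'<\sigma+1$, that $\phi=\lambda y^\sigma$, and that $d'\le\delta$.

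In particular $f'$ is a binomial, so $J$ contains the ideal $\{v'\ge d'\}$. This ideal is homogeneous and contains all degrees at least $\delta$. The space $P_{\le d}$ contains all degrees at most $d$.

Only degree 7 remains, in series $\mathsf W$ with $d<7$. There $\kappa=0$, and the quotient in degree 7 is spanned by $y^7$ and $y^5\zeta$. The monomials $y^3z^2,yz^3\in P_{\le d}$ map to
$$\lambda^2y^7+2\lambda y^5\zeta,\qquad \lambda^3y^7+3\lambda^2y^5\zeta,$$
which span it. This proves (8).

Now let $Y\subset P'_{d'}$ be the smallest closed $\mathcal H'$-invariant subvariety defined over $\mathbb C$ that contains $f'$. It has codimension $m'-\tau(f')$. Consider the map
$$P_{\le d}\times\mathcal A'\to P'_{\le d'},\qquad(\tilde g,\nu)\mapsto\nu\tilde g\bmod\{v'>d'\},$$
where $\mathcal A'$ acts in the variables $y,z$. By (8), it is a submersion wherever $\tilde g$ is a non-exceptional tail and the image is an admissible form in $Y$.

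The corresponding part of the preimage of $Y$ has codimension $N'+m'-\tau(f')$, and $\mathcal H'$ acts freely on it. Its projection to $P_{\le d}$ therefore has codimension at least
$$N'+m'-\tau(f')-\dim\mathcal U'=\gamma(f').$$
This projection is defined over $\mathbb C$ and contains $\mathcal Ag$. The lemma follows. ∎

**Proposition 6.** Let $W$ be an I-surface over $k$ with exactly one non-lc point, of a type with $a<1$. If a stable limit $X$ of a smoothing of $W$ has $\tau(X)=27$, then $X$ is the generic point of one of the 22 divisors.

*Proof.* Take a chain $g_1,\dots,g_\ell$ with top forms $f_i$, and put $\gamma_i=\gamma(f_i)$. We bound $\tau(W,g_1,\dots,g_\ell)$, which is at least $\tau(X)$.

By Section 3, $\tau(W)\le28-\gamma_1$. Here we use that, when $m_1=1$, the class of $f_1$ is nonconstant on the irreducible family.

The class of $f_i$ is determined both by $g_i$ and by its predecessor. So adjoining $g_i$ raises $\tau$ by at most $\tau(g_i)-\tau(f_i)$. By Lemma 5, this is at most
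$$\begin{cases}\gamma_i-\gamma_{i+1}-1&\text{if }i<\ell\text{ and }g_i\text{ is not exceptional},\\ c_\ell-1\le\gamma_\ell-1&\text{if }i=\ell.\end{cases}\tag{9}$$
If no tail is exceptional, summing gives $\tau(X)\le28-\ell$. Then $\ell=1$, and Remark 4 applies.

Otherwise let $g_i$ be the first exceptional tail. Then $\gamma_i=14$, and (9) gives
$$\tau(W,g_1,\dots,g_{i-1})\le15-i.\tag{10}$$

Suppose first that $g_i$ is the second tail in (6) with $\beta=0$, and that $g_{i+1}$ is not exceptional. Then $g_i$ has no moduli, and by Lemma 2 no later tail is exceptional. By (9), the later tails contribute at most 12. So $\tau(X)\le26$, a contradiction.

In every other case, one or two exceptional tails are followed by a tail $h$ with top form $z^2(z+y^3)$. The exceptional tails contribute at most 1. They contribute 0 unless there is just one of them, of type $\mathsf W(3/2)$.

*Claim.* The tails from $h$ onwards contribute at most 13, and at most 12 if $h$ has no $y^8$ term. In both cases equality requires $h$ to be the last tail.

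If $h$ is last, this follows from $\dim T_0=14$. Otherwise its non-lc point has type $\mathsf E(7/3)$, $\mathsf E(5/2)$ or $\mathsf E(8/3)$. The group $\mathcal U$ does not change the coefficient of $y^8$. It moves $h-z^2(z+y^3)$ into
$$\langle y^7,y^5z,y^8\rangle,\qquad\langle y^5z,y^8\rangle,\qquad\langle y^8\rangle$$
respectively. So $\tau(h)\le2,1,0$. Without the $y^8$ term these bounds drop by one, and the last case cannot occur. By (9), the later tails contribute at most $10,11,12$. This proves the claim.

If $g_i$ has type $\mathsf Z(2)$, we obtain $27\le(15-i)+13$. So $i=1$, the tail $h$ is last, and we have the $Z_{1,1}$ divisor.

Suppose $g_i$ has type $\mathsf W(3/2)$. In constructing the chain, we may use the following normalisation whenever the initial form $z^2(z^2+y^3)$ appears. By Hensel's lemma, a substitution $y\mapsto y+\alpha$, $z\mapsto z+\beta_0+\beta_1y+\beta_2y^2$ removes all four monomials (7) from the current equation over $R$.

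By the uniqueness in (3), the exceptional tails then appear in the form (6), up to scaling the variables. So no further shifts of coordinates are needed up to and including $h$.

Let $b_7,b_8\in R$ be the coefficients of $y^7,y^8$ in this normalised equation. In the equation that reduces to $h$, they become constant multiples of $b_7t^{7r-r'}$ and $b_8t^{8r-r'}$, for some $r>0$ and some $r'$.

If $b_7$ is a unit, integrality gives $7r\ge r'$. So $h$ has no $y^8$ term, and $27\le(15-i)+1+12$. Equality gives the $W_{1,1}$ divisor.

If $b_7$ is not a unit, the tails from $g_i$ onwards contribute at most 14. There are three possibilities.

- For $i=1$ we have $\tau(W)\le13$, and equality gives the $W_{1,2}$ divisor.
- For $i\ge3$, (10) gives $\tau(X)\le26$.
- For $i=2$, Lemma 2 shows that $g_1$ has type $\mathsf W(5/3)$ or $\mathsf W(7/4)$. It is then equivalent to $z^4+y^3z^2+\lambda y^5z+\lambda'y^7$, and the condition on $b_7$ reads $4\lambda'=\lambda^2$. This is impossible for $\mathsf W(5/3)$, where $\lambda'=0\ne\lambda$. For $\mathsf W(7/4)$ it gives $\tau(g_1)=0$, while $\tau(W)\le12$. Again $\tau(X)\le26$. ∎

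### End of the proof

Let $\Omega$ be the set of reduced monic $F$ with at most one non-lc point, that point having $a<1$. We show that $\Omega$ is open.

Near such a point, choose $\eta$ general and write the nearby curves as Weierstrass polynomials of degree at most 4 in $\zeta$. For the central curve, admissibility shows that one of the invariants $I_r$ has order exactly $2r(1+a)$. On a nearby curve, the degree bound shows that non-lc points have non-vertical triple tangents and lie on distinct vertical lines. Counting the zeros of $I_r$ gives (4). So $\Omega$ is open in the classical topology. Being constructible, it is Zariski open.

Let $F_0\in\Omega$ be non-lc. Since stabilisers are finite, there is a smooth 28-dimensional slice $S\subset\Omega$ through $F_0$ with $G\times S\to\Omega$ étale. Let $\widehat S\subset S\times\overline M$ be the closure of the graph of the moduli map. Its fibre over $F$ is the set of stable limits of smoothings of $w^2=F$.

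The map $\widehat S\to S$ is projective and birational, and it is an isomorphism over the lc locus. Over a non-lc point of $S$, its fibre is connected by Zariski's main theorem. That fibre has positive dimension by (5) and Proposition 3.

The exceptional locus of a birational morphism to a smooth variety has pure codimension one. So the preimage of the non-lc locus has pure dimension 27. Its map to $\overline M$ has finite fibres, because $X$ determines $W$.

Each component of this preimage therefore dominates a divisor of $\overline M$. The generic point of that divisor is the stable limit of a smoothing over some field $k$. By Proposition 6, it is one of the 22 divisors. Thus every stable limit lies in their union. Conversely, Section 5 shows that such limits are dense in each of the 22. ∎
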